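\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MDS}{\Delta_\epsilon^{\mathrm{MDS}}}

\begin{document}
\title{Age-Optimality of Block Codes over Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal average age of information over a $q$-ary erasure channel without feedback is known when a message fits in one channel symbol. For messages of $k>1$ symbols, it has been determined only within the class of linear block codes. In this paper, we allow every causal encoder, which may be nonlinear and may mix any number of messages. We first let $q$ grow, and show that the optimal age converges to the age of the best maximum distance separable (MDS) block code. This holds for every erasure probability $\epsilon$ once $k$ is large enough, and for every $k$ once $\epsilon$ is below an absolute constant. In the same range, no linear scheme beats this age over any alphabet. We then fix $q$, and show that for large $k$ the optimal age is within $O((1+\log_q k)/(1-\epsilon))$ of the MDS age. For fixed $\epsilon$ it therefore equals $(3k+\sqrt{\epsilon k\ln k})/(2(1-\epsilon))+O(\sqrt{k/\ln k})$.
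\end{abstract}

\section{Introduction}
The \emph{age of information} measures how stale the knowledge of a remote monitor is. If the newest update that the monitor holds at time $t$ was generated at time $u(t)$, its age is $t-u(t)$. Kaul et al.\ in \cite{KYG} studied the time average of this quantity in queues, and the large literature that followed is surveyed in \cite{Survey}.

When updates cross a noisy channel, redundancy makes each of them more likely to arrive but postpones the next one. Parag et al.\ in \cite{PTC} study this tension on the erasure channel. Yates et al.\ in \cite{YNSZ} compute the age obtained when each $k$-symbol update is sent with an MDS code of length $n$. They propose the length $\frac{1}{1-\epsilon}\big(k+\sqrt{\epsilon k\ln(2k/\pi\epsilon)}\big)$, for which the age is asymptotic to $3k/(2(1-\epsilon))$. Feng and Yang in \cite{FengYang} optimize the preemption of rateless codewords when feedback is available. These works fix a family of transmission schemes and optimize within it.

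Najm, Telatar and Nasser in \cite{NTN} ask instead for the optimal age over \emph{all} causal encoders without feedback, and they find it for $k=1$. For $k>1$, they restrict attention to linear block codes of constant length. They prove that MDS codes are optimal in this class, and that random linear codes approach the same age as the alphabet grows \cite[Theorems 3 and 5]{NTN}. It is not evident that the restriction is harmless. Mixing different updates does reduce the age on broadcast erasure channels with feedback \cite{FengYangBC}. Wegener and Jorswieck in \cite{WJ} show that, even without feedback, a constant blocklength can be suboptimal for a general set of block codes. A nonlinear encoder can also decide when to start a codeword by looking at the message values. We are not aware of an earlier converse for $k>1$ that covers such schemes.

In this paper, we prove converses that cover all of them. We consider two regimes:
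\begin{itemize}
\item \textbf{Large alphabets}: The optimal age converges to the age of the best MDS block code. We prove this when $k\ge k_0$ and $\epsilon\le 1-1/k$, where $k_0$ is an absolute constant, and also when $\epsilon\le 1/(10k^3)$. In this range, the words ``among linear block codes'' can be removed from \cite[Theorem 5]{NTN}.
\item \textbf{Arbitrary alphabets}: For $k\ge k_0$ and $\epsilon\le1-1/k$, we determine the optimal age up to an additive $O((1+\log_qk)/(1-\epsilon))$. In particular, the $\sqrt{k\ln k}$ penalty of the scheme in \cite{YNSZ} is unavoidable, with the same constant.
\end{itemize}
The remaining pairs $(k,\epsilon)$ are not settled here, and we have not tried to make $k_0$ small.

The proof has two main steps. A correlation inequality shows that any good scheme delivers, almost exclusively, a nearly periodic set of messages that does not depend on the erasures. We then show that these messages should not share channel symbols. A slot diverted to an older message delays the newer one by a full slot, whereas adding that slot to the older codeword raises the age by only half a slot.

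Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:large} treats large alphabets and Section~\ref{sec:fixed} treats arbitrary ones. The technical lemmas are proved in the appendices.

\section{Preliminaries}
\label{sec:prelim}
We use the model of \cite[Section IV]{NTN}, in which the source and the channel have the same rate.
\begin{itemize}
\item \emph{The channel}: It has an input alphabet $\mathcal V$ of size $q\ge2$ and is used at the times $t=1,2,\ldots$, which we call slots. Each symbol is erased independently with probability $\epsilon\in(0,1)$, and there is no feedback. The set of unerased slots is $\cS$.
\item \emph{The source}: The message $U_t\in\mathcal V^k$ is generated at time $t$. The messages are independent, uniform, and independent of $\cS$. An offset between the two clocks would add the same constant to every age, so we take it to be zero.
\item \emph{The encoder and decoder}: In slot $t$, the encoder sends $X_t=f_t(U_1,\ldots,U_t)$, where $f_t$ is arbitrary. Using the outputs seen so far, the decoder declares an index $m_t\le t$ and the value of $U_{m_t}$, or declares nothing, in which case $m_t=0$. A declared value must always be correct.
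\end{itemize}

\begin{definition}
The average age of a coding scheme is $\lim_{T\to\infty}\frac1T\int_1^T(t-m_{\lfloor t\rfloor})\,\mathrm dt$. The optimal age $\Delta_\epsilon$ is the infimum of this quantity over all schemes.
\end{definition}
Our lower bounds hold almost surely for the $\liminf$, and our schemes have almost sure limits. The convention adopted for the limit is thus immaterial.

\begin{definition}
A scheme is \emph{oblivious} if the indices $m_t$ depend only on $\cS$, and not on the message values.
\end{definition}
Every linear encoder, with any amount of memory and over $\mathbb F_q$ or a subfield, gives an oblivious scheme when it is paired with its optimal decoder.

Throughout, $p=1-\epsilon$ and $K=k/p$. We write $N_n$ for a binomial $(n,p)$ random variable, and we set
\[
\Phi_n(i)=\Prob(N_n<i),\qquad \pi_n=\Phi_n(k),\qquad H_n=\E[N_n;N_n<k],\qquad Z_n=\frac{H_n}{1-\pi_n},
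\]
where $\E[Y;\mathcal E]=\E[Y\mathbf 1_{\mathcal E}]$. Intervals consist of integers. The letters $c,C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ and are uniform in all other parameters.

Suppose that the newest message is sent every $n$ slots with a block code, and that the numbers of slots needed to decode the blocks are independent copies of a random variable $B$. The renewal computation of \cite{YNSZ} and \cite[Theorem 4]{NTN} gives the average age
\begin{equation}
\label{eq:block}
\frac{\E\min(B,n)}{\Prob(B\le n)}+\frac n2-1.
\end{equation}
For an MDS code, $B$ is the time of the $k$th reception, and Wald's identity gives $p\,\E\min(B,n)=k(1-\pi_n)+H_n$. The age of the best MDS block code is therefore
\begin{equation}
\label{eq:mds}
\MDS=\Lambda-1,\qquad\text{where}\quad \Lambda=K+\frac\theta p,\quad \theta=\min_{n\ge k}\Big(Z_n+\frac{pn}2\Big).
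\end{equation}
This is $\min_n\Delta^{lb}_{\epsilon,(n,k)}$ in the notation of \cite{NTN}. We denote a minimizer by $n^*$. A Reed--Solomon code achieves $\MDS$ whenever $q\ge n^*$ is a prime power.

\section{Optimal Age with Large Alphabets}
\label{sec:large}
\subsection{The Optimal Average Age}
\begin{thm}
\label{thm:large}
There is an absolute constant $k_0$ with the following property. Suppose that $k\ge k_0$ and $\epsilon\le1-1/k$, or that $\epsilon\le1/(10k^3)$. Then:
\begin{enumerate}
\item For every $q$, every oblivious scheme has average age at least $\MDS$.
\item As $q\to\infty$ through prime powers, $\Delta_\epsilon\to\MDS$.
\end{enumerate}
\end{thm}
The hypothesis holds for all $k$ if $\epsilon\le1/(10k_0^3)$, and for all large $k$ if $\epsilon$ is fixed. The proof goes through a combinatorial description of what a receiver can decode, which we introduce next.

\subsection{Decoding Systems}
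\begin{definition}
A \emph{decoding system} of horizon $M$ consists, for each $m\in[1,M]$, of a family $\cD_m$ of subsets of $[m,M]$ that is closed under taking supersets in $[m,M]$. A set $A$ \emph{decodes} the message $m$ if $A\cap[m,M]\in\cD_m$. We consider two properties:
\begin{itemize}
\item[(P1)] A set that decodes $J$ distinct messages has at least $Jk$ elements.
\item[(P2)] If each slot of $[m,t]$ lies in a $k$-element member of some $\cD_{m'}$ with $m'\ne m$, then $[m,t]\notin\cD_m$.
\end{itemize}
\end{definition}
Let $T_m$ be the least $t\ge m$ with $\cS\cap[m,t]\in\cD_m$, or $\infty$ if there is none, and let $\tau_m=\min_{m'\ge m}T_{m'}$. Define
\[
y_m=\E\min\big\{\tau_m-m+1,\ \max(M+2-m,\,3K)\big\},\qquad \kappa(I)=\sum_{m\in I}\Big(y_m+\frac12-\Lambda\Big).
\]
We call $\kappa(I)$ the \emph{cost} of the set of indices $I$. The system is fixed here, and only the erasures are random.

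For Section~\ref{sec:fixed}, we also need a weaker form of (P1). Give the slots independent labels $\omega_t$, uniform on $[0,1]$, and realize $\cS$ as $\{t:\omega_t\le p\}$. A \emph{piece} is a set consisting of the $i$ slots with the smallest labels in some interval, for some $i\ge0$. In particular, the intersection of $\cS$ with an interval is a piece. The labels are \emph{admissible} if, for every $J\ge1$, every union of at most $J+1$ pieces that decodes $J$ distinct messages has at least $Jk$ elements. Under (P1), they are always admissible.

\begin{proposition}
\label{prop:main}
There is an absolute constant $k_1$ such that $\kappa([1,M])\ge-CK^2$ in each of the following cases:
\begin{itemize}
\item[(i)] $\epsilon\le1/(10k^3)$, and (P1) and (P2) hold.
\item[(ii)] $k\ge k_1$, $p\ge1/(2k)$, and (P1) and (P2) hold.
\item[(iii)] $k\ge k_1$, $p\ge1/(2k)$, $M\le k^6$, and the labels are admissible with probability at least $1-k^{-4000}$.
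\end{itemize}
\end{proposition}

We attach two systems to encoders $f_1,\ldots,f_M$. The first depends on the message sequence $U$. A set $A\subset[m,M]$ belongs to $\cD_m(U)$ if all message sequences that produce the same $(X_{<m},X_A)$ as $U$ have the same $m$th entry. The receiver is thus given all the inputs before slot $m$ for free. The second system is $\cD^\cap_m=\bigcap_U\cD_m(U)$.

\begin{lemma}
\label{lem:systems}
For all encoders, the following hold.
\begin{itemize}
\item[(a)] A fixed set $A$ decodes at least $J$ messages in $\cD(U)$ with probability at most $q^{|A|-Jk}$.
\item[(b)] For fixed $M$ and $k$, the system $\cD(U)$ satisfies (P1) and (P2) with a probability that tends to $1$ as $q\to\infty$, uniformly over the encoders.
\item[(c)] The system $\cD^\cap$ satisfies (P1) and (P2).
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:systems}.
\end{proof}

\begin{lemma}
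\label{lem:transfer}
Suppose that, for all encoders, $\cD(U)$ satisfies $\kappa([1,M])\ge-CK^2$ with probability at least $1-\delta$. Then every scheme has average age at least $(1-\delta)(\Lambda-1-(C+9)K^2/M)$. If the hypothesis holds for $\cD^\cap$ instead, the conclusion holds for oblivious schemes.
\end{lemma}
\begin{proof}
Cut time into segments of $M$ slots. Condition on everything that precedes a segment, renumber its slots as $1,\ldots,M$, and form the system attached to the resulting encoders. If the decoder declares a message $m$ of the segment at time $t$, then $T_m\le t$. Hence $t-m_t$ is at least the number of $m\in[1,t]$ with $\tau_m>t$. The integral of the age over the segment is thus at least
\[
W=\frac M2+\sum_{m=1}^M\big(\min(\tau_m,M+1)-m\big).
\]
For a fixed system, the $m$th summand has mean $y_m-1$, except for at most $3K$ indices, at which $y_m\le3K$. Thus $\E W\ge M(\Lambda-1)+\kappa([1,M])-9K^2$. The variables $W$ of successive segments are nonnegative and bounded, so the strong law for martingales finishes the proof.
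\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $k_0\ge k_1$. For the first claim, combine Lemma~\ref{lem:systems}(c), Proposition~\ref{prop:main} and Lemma~\ref{lem:transfer}, and let $M\to\infty$. For the second, use Lemma~\ref{lem:systems}(b) instead, and let $q\to\infty$ before $M\to\infty$. Reed--Solomon codes give the matching upper bound.
\end{proof}

It remains to prove Proposition~\ref{prop:main}.

\subsection{Rare Erasures}
\label{sec:rare}
\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
Let $D(m)$ be the least $t$ with $[m,t]\in\cD_m$, or $\infty$, so that $T_m\ge D(m)$. Call $r$ a \emph{record} if $D(r)<\infty$ and $D(r)<D(m)$ for all $m>r$. A \emph{stretch} is an interval $(r^-,r]$ between consecutive records. For such a stretch, put $n=r-r^-$ and $u=D(r)-r+1-k$. By (P1), $u\ge0$ and $n+u\ge k$. Each $m$ in the stretch has $y_m\ge\min(D(r)-m+1,3k)$. This bound is concave in $m$, so the mean of $y_m+\frac12$ over the stretch is at least
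\begin{equation}
\label{eq:stretch0}
\min\Big(k+u+\frac n2,\ 2k\Big)\ge\frac{3k}2+\frac12\min\big(\max(u,n-k),\,k\big).
\end{equation}
Put $\vartheta=p^{-k}-1\le1/(9k^2)$ and $Y=k(1+\vartheta)$. The blocklength $k$ gives $\Lambda\le Y+k/2=3k/2+k\vartheta$. Call a stretch \emph{tight} if $(u,n)=(0,k)$. By \eqref{eq:stretch0}, a tight stretch costs at least $-k^2\vartheta\ge-1/9$, and any other stretch costs at least $1/2-1/9=7/18$.

Consider a maximal run of tight stretches, with right endpoints $s_1,\ldots,s_L$. The adjacent blocks $[s_j,s_j+k)$ decode the messages $s_j$. By (P2), no other message $m>s_1$ has $T_m<s_L+k$. Moreover, $T_{s_j}<s_L+k$ only if the block of $s_j$ has no erasure. Otherwise its unerased part, together with all the later blocks, would violate (P1). So, until time $s_L+k$, the run does no better than uncoded transmission. For $m\in(s_j,s_{j+1}]$, this gives
\[
y_m\ge s_{j+1}-m+Y-(1-p^k)^{L-j}\,Y.
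\]
The stretches of the run other than the first thus cost at least $-kY\vartheta\ge-10/81$ in total. The whole run costs at least $-19/81$, and a following non-tight stretch pays for this. Finally, the indices up to the first record $r$ have $y_m\ge\min(r-m,3k)$, so they cost at least $-Ck^2$. The indices after the last record have $y_m\ge3k>\Lambda$.
\end{proof}

\subsection{Long Messages}
We now prove cases (ii) and (iii) together. Assume that $k$ is large and $p\ge1/(2k)$, so that $K\le2k^2$. Put
\[
\alpha=k^{-1/5},\qquad \eta=k^{-2/5},\qquad \beta=k^{-20},\qquad R=150.
\]
By Lemma~\ref{lem:binomial}(a) in Appendix~\ref{app:binomial}, $\Lambda=(3/2+O(\eta))K$.

\subsubsection{Anchors}
Redefine $D(m)$ as the least $t$ with $\Prob(T_m\le t)\ge\beta$, or $\infty$. Records and stretches are defined from $D$ as in Section~\ref{sec:rare}.

\begin{lemma}
\label{lem:harris}
If $1\le J\le R+2$ distinct messages with indices at least $m$ have $D(\cdot)\le t$, then $t-m+1\ge(J-\eta)K$.
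\end{lemma}
\begin{proof}
The events $\{T_{m'}\le t\}$ are increasing in $\cS$. Harris's inequality \cite{Harris} states that increasing events of independent variables are positively correlated. So the piece $\cS\cap[m,t]$ decodes all $J$ messages with probability at least $\beta^J\ge k^{-3040}$. It therefore has at least $Jk$ elements with probability at least $k^{-3040}-k^{-4000}$. If $t-m+1<(J-\eta)K$, Chernoff's bound makes this probability at most $\exp(-ck^{1/5})$, a contradiction.
\end{proof}

Call $s$ an \emph{anchor} if $D(s)-s+1\le(1+\alpha)K$. By Lemma~\ref{lem:harris} with $J=2$, anchors are records, and they are at least $(1-2\alpha)K$ apart. For an anchor $s$, define $z_s$ by
\[
(1+z_s)K=\E\min(\tau_s-s+1,\,1.9K).
\]
A \emph{gap} is an interval $(s,s']$ between consecutive anchors, and the messages in $(s,s')$ are its \emph{interior} messages. The gap is \emph{short} if $s'-s\le(1+\alpha)K$. It is \emph{good} if it is short and $z_{s'}\le\alpha$, and \emph{bad} otherwise.

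\begin{lemma}
\label{lem:gaps}
\begin{itemize}
\item[(a)] A short gap $(s,s']$ has $z_{s'}\ge-2\eta$ and costs at least $(s'-s)K(z_{s'}/2-C\eta)$.
\item[(b)] A bad gap costs at least $c\alpha K^2$.
\item[(c)] The indices that lie in no gap cost at least $-CK^2$ in total.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ be the first record with $r\ge m$. A union bound over the messages in $[m,m+3K)$ gives
\begin{equation}
\label{eq:union}
\Prob\big(\tau_m<\min(D(r),m+3K)\big)\le4K\beta,
\end{equation}
so $y_m\ge\min(D(r)-m+1,3K)-1$. If there is no such record, the same holds with $D(r)=\infty$.

(a) Put $n=s'-s$. By \eqref{eq:union}, $(1+z_{s'})K\ge D(s')-s'$. Lemma~\ref{lem:harris} with $J=1$ and $J=2$ then gives $z_{s'}\ge-2\eta$ and $n\ge(1-z_{s'}-2\eta)K$. With $J=3$, it gives $D(m)>s'+1.9K$ for every interior message $m$. Another union bound shows that $y_m\ge s'-m+(1+z_{s'})K-1$ throughout the gap. The cost is thus at least $n\big((1+z_{s'})K+n/2-\Lambda-1\big)$, and the claim follows.

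(b) For a short gap this follows from (a). Consider a stretch of length $n$ that ends at $r$, and put $u=D(r)-r+1-K$. Lemma~\ref{lem:harris} gives $u\ge-\eta K$ and $n+u\ge(1-\eta)K$. As in \eqref{eq:stretch0}, the mean cost per index of the stretch is at least
\[
\tfrac12\min\big(\max(u,n-K),\,K\big)-C\eta K.
\]
This is at least $\alpha K/3$ if $r$ is not an anchor or if $n>(1+\alpha)K$. Any other stretch costs at least $-C\eta K^2$ in total. A gap that is not short is a union of stretches, and only the last of them can be of this other kind. In that case the gap contains an interior record, so its length is at least $1.9K$ by Lemma~\ref{lem:harris} with $J=3$. The earlier stretches then cover at least $0.8K$ indices. In both cases the gap costs at least $c\alpha K^2$.

(c) The indices up to the first record cost at least $-CK^2$, and those after the last record have nonnegative cost. Among the remaining stretches, only the one that ends at the first anchor can have negative cost, and this cost is at least $-C\eta K^2$.
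\end{proof}

\subsubsection{Runs of Good Gaps}
Fix a maximal run of consecutive good gaps, with anchors $s_1<\cdots<s_L$, and put $n_j=s_{j+1}-s_j$. Gap $j$ is $(s_j,s_{j+1}]$, and \emph{block} $j$ is the set of slots $[s_j,s_{j+1})$. Define
\[
\bar\tau_j=\min(\tau_{s_j},s_L-1),\qquad \hat e_j=\big|\cS\cap[s_j,\bar\tau_j]\big|-k\,\mathbf 1\{\tau_{s_j}<s_L\}.
\]
Thus $\hat e_j$ counts the receptions in excess of those that one message requires. By Wald's identity,
\begin{equation}
\label{eq:wald}
\E(\bar\tau_j-s_j+1)=K+\frac{\E\hat e_j}p-K\,\Prob(\tau_{s_j}\ge s_L).
\end{equation}

Let $\mathcal E_j$ be the event $\{\tau_{s_j}-s_j+1>1.9K\}$. By \eqref{eq:union} and Lemma~\ref{lem:harris}, $\tau_{s_j}-s_j+1\ge(1-\eta)K$ except with probability $4K\beta$. Hence $\Prob(\mathcal E_j)\le2(z_{s_j}+2\eta)\le k^{-2/11}$ for $j\ge2$. The event $\mathcal E_j$ depends only on the slots in $[s_j,s_{j+2})$, and it contains $\{\tau_{s_j}\ge s_{j+2}\}$. Since $\tau_m$ is nondecreasing in $m$, independence gives, for $2\le j\le h\le L$,
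\begin{equation}
\label{eq:tail}
\Prob(\tau_{s_j}\ge s_h)\le k^{-(h-j-1)/11},\qquad \E(\bar\tau_j-s_h)^+\le CKk^{-(h-j-1)/11}.
\end{equation}
On $\mathcal E_j$ we may bound $\bar\tau_j$ by $\bar\tau_{j+2}$, which is independent of $\mathcal E_j$. Then \eqref{eq:wald} and \eqref{eq:tail} give
\begin{equation}
\label{eq:esmall}
\E\hat e_j\le Ck(z_{s_j}+2\eta),\qquad 2\le j\le L-2.
\end{equation}

\subsubsection{Spare Symbols}
We next bound the help that the slots after $s_j$ can give to older messages. We define pairs $(e_j,b_j)$ backwards from $e_L=b_L=0$. The variable $e_j$ will normally equal $\hat e_j$, and $b_j$ will bound the number of symbols that can be spared for older messages.

Let $N$ be the number of unerased slots in block $j$. List the slots of this block by increasing label. Let $i^*$ be the least $i$ such that the first $i$ of them, together with $\cS\cap[s_{j+1},\bar\tau_{j+1}]$, decode a message in $[s_j,s_{j+1})$. Set $i^*=\infty$ if there is no such $i$. Put $\ell=(i^*+b_{j+1}-k)^+$ and
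\begin{equation}
\label{eq:rec}
(e_j,b_j)=\begin{cases}
\big(N+e_{j+1},\ \min(N+e_{j+1},\ell)\big)&\text{if }N<k-b_{j+1}+\ell,\\
(\hat e_j^{\,+},\ \hat e_j^{\,+})&\text{otherwise.}
\end{cases}
\end{equation}
The order of the labels in a block is independent of the number of them that are at most $p$. So $N$ is independent of $(e_{j+1},b_{j+1},\ell)$.

\begin{lemma}
\label{lem:spare}
If the labels are admissible, then $e_j=\hat e_j$ for all $j$.
\end{lemma}
\begin{proof}
We prove by downward induction that, in addition, there are an integer $J_j\ge0$ and a set $A_j$ with $\cS\cap[s_j,\bar\tau_j]\subset A_j\subset[s_j,s_L)$ such that:
\begin{itemize}
\item $A_j$ is a union of at most $J_j+1$ pieces and has $J_jk+b_j$ elements;
\item $A_j$ decodes at least $J_j$ messages with indices at least $s_j$.
\end{itemize}
Start with $A_L=\emptyset$. If $i^*<\infty$, let $A$ be the union of $A_{j+1}$ and the first $i^*$ slots of block $j$. This set decodes $J_{j+1}+1$ messages, so admissibility gives $i^*+b_{j+1}\ge k$. Hence $|A|=(J_{j+1}+1)k+\ell$, and the condition in \eqref{eq:rec} reads $N<i^*$. It also reads $N<i^*$ when $i^*=\infty$.

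If $N<i^*$, no message in $[s_j,s_{j+1})$ is decoded by time $\bar\tau_{j+1}$. Then $\bar\tau_j=\bar\tau_{j+1}$ and $\hat e_j=N+\hat e_{j+1}=e_j$. If $N\ge i^*$, admissibility gives $\hat e_j\ge0$, so again $e_j=\hat e_j$. Take $A_j=A$ if $b_j<e_j$, and $A_j=\cS\cap[s_j,\bar\tau_j]$ otherwise.
\end{proof}

Thus $\E e_j=\E\hat e_j$ in case (ii), and $|\E e_j-\E\hat e_j|\le k^{-3000}$ in case (iii). The next lemma says that neither sparing symbols nor varying the gap lengths is profitable. It is a Bellman inequality for a blind control problem. Related formulations, for schedules of block codes, appear in \cite{WJ}.

\begin{lemma}
\label{lem:step}
There is a function $V$, with $0\le V(x)\le2Kx$ for $x\ge0$, that has the following property. Let $(1-2\alpha)K\le n\le(1+\alpha)K$. Let $N$ be binomial $(n,p)$ and independent of $(e',b',\ell)$, where $0\le b'\le e'$ are integers, $\E e'\le k^{0.9}$ and $\ell\in\{0,1,\ldots,\infty\}$. Let $0\le b\le e$ be integrable, and suppose that $e=N+e'$ and $b\le\ell$ whenever $N<k-b'+\ell$. Put
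\[
x=\E\big[e-0.9(1+e/k)\min(b,3\alpha k)\big],
\]
and define $x'$ from $(e',b')$ in the same way. Then $0\le x\le\E e$ and
\begin{equation}
\label{eq:bellman}
n\Big(\E e'+\frac{pn}2-\theta\Big)\ge V(x')-V(x).
\end{equation}
If moreover $\E[e;N=k]\ge p\,\Prob(N_{n-1}=k-1)-k^{-10}$, then $cKk^{-6}$ can be added to the right side.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:step}.
\end{proof}

\subsubsection{The Age Analysis}
\begin{proof}[Proof of Proposition~\ref{prop:main}(ii) and (iii)]
Consider a run as above, and let $\kappa_j$ be the cost of gap $j$. By Lemma~\ref{lem:gaps}(a), $\kappa_j\ge-C\eta K^2$. There is also a constant $C_0$ such that $\kappa_j\ge0$ whenever $z_{s_{j+1}}>C_0\eta$. Let $j_0$ be the least $j\ge2$ with $z_{s_j}\le C_0\eta$, or $L$ if there is none. The gaps with $j\notin\mathcal J:=[j_0,L-R]$ then cost at least $-C\eta K^2$ in total.

For $j\in\mathcal J$, let $\gamma_j=\E(\bar\tau_{j+1}-\tau_{s_j+1})^+$. This is the time saved by the interior messages of gap $j$. Each $m$ in the gap has $y_m\ge\E\bar\tau_{j+1}-\gamma_j-m+1$. Summing over $m$ and using \eqref{eq:wald}, we get
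\[
\kappa_j\ge\frac{n_j}p\Big(\E\hat e_{j+1}+\frac{pn_j}2-\theta\Big)-n_j\gamma_j-n_jK\,\Prob(\tau_{s_{j+1}}\ge s_L).
\]
By \eqref{eq:tail}, the last terms add up to $O(1)$ over $\mathcal J$. By \eqref{eq:esmall} and \eqref{eq:rec}, Lemma~\ref{lem:step} applies to each $j\in\mathcal J$ with $(e,b)=(e_j,b_j)$ and $(e',b')=(e_{j+1},b_{j+1})$. The values of $V$ telescope. The first of them is at most $2K\,\E e_{j_0}\le C\eta Kk$, by \eqref{eq:esmall} and the choice of $j_0$. Consequently,
\begin{equation}
\label{eq:run}
\sum_{j=1}^{L-1}\kappa_j\ge-C\eta K^2+cKk^{-6}|\mathcal J'|-2K\sum_{j\in\mathcal J}(\gamma_j+\varsigma).
\end{equation}
Here $\mathcal J'$ is the set of $j\in\mathcal J$ for which the last sentence of Lemma~\ref{lem:step} applies. The term $\varsigma$ is $0$ in case (ii) and $k^{-3000}/p$ in case (iii).

We now bound $\gamma_j$. Apply Lemma~\ref{lem:harris} to $s_j,\ldots,s_{j+R}$ and one interior message $m$ of gap $j$. Since $(R+1)(1+\alpha)<R+2-\eta$, we get $D(m)\ge s_{j+R}$. A union bound and \eqref{eq:tail} then give
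\begin{equation}
\label{eq:gamma}
\gamma_j\le\E(\bar\tau_{j+1}-s_{j+R})^++2RK\cdot2K\beta\le k^{-10}.
\end{equation}
In case (iii), the last term of \eqref{eq:run}, summed over all runs, is therefore $O(Mk^{-10})=o(1)$.

In case (ii) the horizon is unbounded, so this term must be cancelled. Call block $h$ \emph{pure} if each of its slots lies in a $k$-element member of $\cD_{s_h}$.

First, an impure block $h\in\mathcal J$ belongs to $\mathcal J'$. To see this, let $t$ be a slot of the block that lies in no such set. Suppose that exactly $k$ slots of the block are unerased and that $t$ is one of them, an event of probability $p\,\Prob(N_{n_h-1}=k-1)$. These slots do not decode $s_h$. They decode an interior message with probability at most $2K\beta$. If they decode neither, then either a further symbol is received by time $\bar\tau_h$, or $\tau_{s_h}\ge s_L$. In both cases $e_h=\hat e_h\ge1$, which gives the required bound on $\E[e_h;N=k]$.

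Second, let $h(j)$ be the first impure block with index at least $j$, or $L$ if there is none. By (P2), no interior message of gap $j$ is decoded before time $s_{h(j)}$. Hence $\gamma_j\le\E(\bar\tau_{j+1}-s_{h(j)})^+$, which is zero if $h(j)=L$. With \eqref{eq:tail} and \eqref{eq:gamma}, this shows that
\[
\sum_{j\in\mathcal J:\,h(j)=h}\gamma_j\le Ck^{-10}\qquad\text{for each impure block }h.
\]
If $h\in\mathcal J$, its term $cKk^{-6}$ in \eqref{eq:run} pays for this sum. The at most $R$ values $h>L-R$ contribute $O(1)$.

In both cases, then, each run costs at least $-C\eta K^2$, apart from a total of $o(1)$ in case (iii). Each run but the last is followed by a bad gap, which costs at least $c\alpha K^2$ by Lemma~\ref{lem:gaps}(b). Since $\eta=o(\alpha)$, Lemma~\ref{lem:gaps}(c) completes the proof.
\end{proof}

\section{Optimal Age with Arbitrary Alphabets}
\label{sec:fixed}
For a fixed alphabet, MDS codes may not exist, and a nonlinear code can decode some message values from fewer than $k$ symbols. We show that both effects are small.

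\begin{thm}
\label{thm:fixed}
There are absolute constants $k_0$ and $C$ such that, for all $q\ge2$, $k\ge k_0$ and $\epsilon\le1-1/k$,
\begin{equation}
\label{eq:fixed}
\big|\Delta_\epsilon-\MDS\big|\le C\,\frac{1+\log_qk}{1-\epsilon}.
\end{equation}
In particular, for fixed $\epsilon$ and uniformly in $q$,
\begin{equation}
\label{eq:expansion}
\Delta_\epsilon=\frac{3k}{2(1-\epsilon)}+\frac{\sqrt{\epsilon k\ln k}}{2(1-\epsilon)}+O\Big(\sqrt{k/\ln k}\Big).
\end{equation}
\end{thm}
The proof uses one more lemma, in which we write $\Lambda(k)$ to display the dependence on $k$.

\begin{lemma}
\label{lem:lipschitz}
Let $k$ be large and $p\ge1/(2k)$. Then $\Lambda(k+r)\le\Lambda(k)+C(1+r)/p$ for every integer $0\le r\le\sqrt k$. For fixed $\epsilon$, we have $\theta=\frac k2+\frac12\sqrt{\epsilon k\ln k}+O(\sqrt{k/\ln k})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lipschitz}.
\end{proof}

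\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For the lower bound, let $M=k^5$, $r=\lceil5031\log_qk\rceil$ and $k'=k-r$. There are at most $M^3$ pieces, and they are independent of $U$. By Lemma~\ref{lem:systems}(a), the labels fail to be admissible for $\cD(U)$, with $k'$ in place of $k$, with probability at most
\[
\sum_{J\ge1}M^{3(J+1)}q^{-Jr}\le2M^6q^{-r}\le k^{-5000}.
\]
By Markov's inequality, outside a set of message sequences of probability $k^{-1000}$, the conditional failure probability is at most $k^{-4000}$. We may thus apply Proposition~\ref{prop:main}(iii) and Lemma~\ref{lem:transfer} with $k'$ in the definitions of $K$ and $\Lambda$. This gives $\Delta_\epsilon\ge\Lambda(k')-2$, and Lemma~\ref{lem:lipschitz} gives the lower half of \eqref{eq:fixed}.

For the upper bound, let $r=\lceil\log_qk\rceil$, and let $n=O(K)$ be the optimal MDS length for $k+r$ symbols. For each block, draw a new codebook of $q^k$ independent uniform words of length $n$. Decode as soon as only one word agrees with the received symbols, so that no error is possible. After $k+r$ receptions, a wrong word survives with probability at most $q^{-r}\le1/k$. If $B^+$ is the time of reception number $k+r$, we therefore have
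\[
\Prob(B\le n)\ge(1-1/k)\Prob(B^+\le n),\qquad \E\min(B,n)\le\E\min(B^+,n)+n/k.
\]
By \eqref{eq:block}, the age is almost surely at most $\Lambda(k+r)+C/p$. By Fubini's theorem, the same holds for some fixed sequence of codebooks. Lemma~\ref{lem:lipschitz} now gives the upper half of \eqref{eq:fixed}, and also \eqref{eq:expansion}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fixed} extends to a source of any rate $\lambda$ and a channel of any rate $\mu$. Let $U_t$ be the list of messages generated since the previous slot, and say that a set decodes $t$ if it determines one of them. The proof of Lemma~\ref{lem:systems}(a) applies message by message, so the lower bound holds after division by $\mu$. The upper bound holds after division by $\mu$ and addition of $1/\lambda$, since the newest message is less than $1/\lambda$ seconds old.
\end{remark}

\section{Conclusion}
We have compared block codes with arbitrary causal coding schemes on the erasure channel without feedback. For long messages or rare erasures, MDS block codes are exactly age-optimal among linear schemes, and they are optimal among all schemes in the limit of large alphabets. For long messages over any alphabet, block codes are optimal up to a logarithmic term. We expect Theorem~\ref{thm:large} to hold for all $k$ and $\epsilon$, but our proof covers neither $k<k_0$ with $\epsilon>1/(10k^3)$, nor $\epsilon>1-1/k$. We also do not know whether the logarithm in \eqref{eq:fixed} is needed.

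\appendices
\section{Proof of Lemma~\ref{lem:systems}}
\label{app:systems}
The arguments for (a) and (b) are of the usual information-spectrum type; see \cite{VH}.

(a) Fix $x\in\mathcal V^A$. If exactly one value $\hat u$ of $U_m$ is compatible with $U_{<m}$ and with $X_A=x$, put $\xi_m=q^k\mathbf 1\{U_m=\hat u\}$. Otherwise put $\xi_m=1$. Then $\E[\xi_m\mid U_{<m}]=1$, so $\E\prod_m\xi_m=1$. Recall that $X_{<m}$ is a function of $U_{<m}$. So if $X_A=x$ and $A$ decodes at least $J$ messages, then $\prod_m\xi_m\ge q^{Jk}$. This event has probability at most $q^{-Jk}$, and we sum over $x$.

(b) By (a), property (P1) fails with probability at most $M2^M/q$. For (P2), put $\sigma=1/(2M)$. Call a pair $(m',A)$ with $|A|=k$ \emph{exceptional} if $A\in\cD_{m'}(U)$ and the realized value of $X_A$ has conditional probability less than $q^{-\sigma}$ given $(X_{<m'},U_{m'})$. Given $X_{<m'}$, the message $U_{m'}$ is uniform. Each of the $q^k$ values of $X_A$ determines at most one value of $U_{m'}$, and so contributes at most $q^{-k}q^{-\sigma}$. A given pair is thus exceptional with probability at most $q^{-\sigma}$.

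Now fix $m\le t$, and assign to each slot $u\in[m,t]$ a pair $(m',A)$ with $m'\ne m$, $u\in A\subset[m',M]$ and $|A|=k$. Suppose that each assigned $A$ belongs to its $\cD_{m'}(U)$, and that no assigned pair is exceptional. Then each $X_u$ lies in a list of at most $q^\sigma$ symbols that is determined by $X_{<u}$ and $U_{m'}$. Hence $X_{\le t}$ lies in a list of at most $q^{1/2}$ words that is determined by the messages other than $U_m$. Each word determines at most one value of $U_m$. So the probability that all this happens and $[m,t]\in\cD_m(U)$ is at most $q^{1/2-k}$. The numbers of pairs and assignments depend only on $M$, and a union bound finishes the proof.

(c) Property (P1) follows from (a), since an event of probability one forces $|A|\ge Jk$. Measure entropies in base $q$. If $A\in\cD^\cap_{m'}$ and $|A|=k$, then $I(U_{m'};X_A\mid X_{<m'})=k\ge H(X_A\mid X_{<m'})$. Hence $X_A$ is a function of $(X_{<m'},U_{m'})$. Under the hypothesis of (P2), induction on the slot shows that $X_{\le t}$ is a function of the messages other than $U_m$. It therefore does not determine $U_m$.\hfill$\square$

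\section{Binomial Estimates}
\label{app:binomial}
In this and the following appendices, $k$ is large and $p\ge1/(2k)$. Put $w_n=k\,\Prob(N_n=k-1)$, and let $n_1$ be the least $n$ with $\pi_n\le1/3$ and $w_n\le2/3$. We use the fact that a median of $N_n$ lies between $\lfloor pn\rfloor$ and $\lceil pn\rceil$ \cite{KB}.

\begin{lemma}
\label{lem:binomial}
\begin{itemize}
\item[(a)] We have $\theta=k/2+O(\eta k)$ and $|pn^*-k|\le2\eta k$.
\item[(b)] If $pn\le2k$ and $\Phi_n(i)\le1/3$, then
\[
\Prob(i\le N_n<i+\ell)\ge c\min(\ell/\sqrt k,1)\,\Phi_n(i)
\]
for every integer $\ell\ge0$. In particular, $\pi_n\le1/3$ implies $\pi_n\le Cw_n/\sqrt k$.
\item[(c)] We have $k-1<pn_1\le(1+2\eta)k$. If $n_1\le n\le2K$, then $\pi_n\le C/\sqrt k$, and $\Prob(N_n=i)\le2/(3k)$ for all $i<k$.
\item[(d)] If $(1-2\alpha)K\le n\le(1+\alpha)K$, $n'=\max(n,n_1)$ and $b\ge0$ is an integer, then
\[
k\Phi_n(k-b)+0.8\min(b,3\alpha k)\ge k\pi_{n'}+0.6p(n'-n).
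\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $n=\lceil(1+\eta)K\rceil$, Chernoff's bound gives $\pi_n\le\exp(-ck^{1/5})$, so $\theta\le(1+\eta)k/2+2$. For $pn<(1-\eta)k$, it gives $k+Z_n=\E\min(N_n,k)/(1-\pi_n)\ge p\exp(ck^{1/5})$, so such an $n$ is not optimal. Both claims now follow from $\theta\ge pn^*/2$.

(b) Let $i_1$ be the largest integer with $\Phi_n(i_1)\le1/3$, and let $l=\lceil6\sqrt k\rceil$. Chebyshev's inequality gives $\Prob(|N_n-pn|\ge3\sqrt k)\le2/9$. Hence $i_1>pn-3\sqrt k$ and $\Phi_n(i_1+l)\ge7/9\ge2\Phi_n(i_1)$. The binomial distribution function is log-concave, so $\Phi_n(i+\ell)\ge2^{\min(\ell/l,1)}\Phi_n(i)$ for all $i\le i_1$. This proves the first claim. For the second, take $i=k-1$ and $\ell=1$.

(c) The bound on the median and $\pi_{n_1}\le1/3$ give $pn_1>k-1$. The upper bound on $n_1$ follows from $w_n\le k\pi_n$ and the proof of (a). When $pn>k-1$, the probability $\Prob(N_n=i)$ is nondecreasing in $i\le k-1$, and $w_{n+1}/w_n=(n+1)\epsilon/(n-k+2)\le1$. The remaining claims follow from this and (b).

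(d) By (c), the right side is at most $2\alpha k$. We may thus assume that $b<3\alpha k$ and $\Phi_n(k-b)\le1/3$. For $n\ge n_1$, (c) gives $k(\pi_n-\Phi_n(k-b))\le2b/3$, which suffices. For $n<n_1$, we use downward induction on $n$. Put $i=k-b$ and $g=k\,\Prob(N_n=i-1)$.

If $g\ge0.6$, then $k\Phi_n(i)=k\Phi_{n+1}(i)+pg$, and the claim follows from the case $(n+1,b)$.

If $g<0.6$, then $b\ge1$, since $b=0$ would contradict $n<n_1$. We have
\[
k\Phi_{n+1}(i+1)-k\Phi_n(i)=k\epsilon\,\Prob(N_n=i)=g\,\frac{p(n-i+1)}i\le0.6\epsilon+o(1).
\]
Since $0.8-0.6\epsilon-o(1)\ge0.6p$, the claim follows from the case $(n+1,b-1)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:step}}
\label{app:step}
Write $\bar b=\min(b,3\alpha k)$ and $a=\E[(1+e/k)\bar b]$, and define $\bar b'$ and $a'$ likewise. Thus $x=\E e-0.9a$. We have
\begin{equation}
\label{eq:cap}
(1+e/k)\bar b\le(1+3\alpha)e,
\end{equation}
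so $0\le x\le\E e$. Put
\[
n'=\max(n,n_1),\qquad \delta=p(n'-n)\le3\alpha k,\qquad v=\E[e;N\ge k-b'],\qquad \phi(\xi)=H_{n'}+\pi_{n'}\xi.
\]

\emph{Step 1.} We show that
\begin{equation}
\label{eq:onestep}
x\ge\phi(\E e')-0.85a'+0.55\delta+0.05v.
\end{equation}
Condition on $(e',b',\ell)$, and put $i=k-b'$, $\Phi=\Phi_n(i)$ and $\rho=1+e'/k$. Let $G_n(i)=\E(i-N_n)^+$. Since $G_n(i)-G_{n+1}(i)=p\Phi_n(i)$, we have $G_n(i)\le G_{n'}(k)+\delta\Phi$. Also,
\[
\E[e;N<i]=(\rho k-b')\Phi-G_n(i),\qquad \phi(e')=\rho k\pi_{n'}-G_{n'}(k).
\]
It follows that
\begin{align*}
\Gamma&:=\E[e;N<i]-\phi(e')\ge\rho k(\Phi-\pi_{n'})-(b'+\delta)\Phi,\\
Q&:=\E[(1+e/k)\bar b;N<i]\le2\rho\,\Phi\min(\ell,3\alpha k).
\end{align*}
If $b'>3\alpha k$, then $i\le pn-\alpha k$, and Chernoff's bound gives $b'\Phi\le k\Phi\le1$. We distinguish two cases.
\begin{itemize}
\item $\Phi>0.01$. Then $b'\le3\alpha k$, so $\Gamma\ge(0.01-o(1))\rho k$, while $Q\le6\alpha\rho k$. Hence $\Gamma-Q\ge0.55\delta$.
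\item $\Phi\le0.01$. Then $b'\Phi\le0.02\bar b'$, and Lemma~\ref{lem:binomial}(d) gives $\Gamma\ge0.55\delta-0.85\rho\bar b'$. If $\Phi=0$, then $Q=0$. Otherwise $b'<k$, and on $\{i\le N<i+\ell\}$ we have $e\ge k-b'+e'\ge\max(k,e')\ge\rho k/2$. Lemma~\ref{lem:binomial}(b) then gives
\[
Q\le C\alpha\rho k\,\Prob(i\le N<i+\ell)\le C\alpha\,\E[e;N\ge i].
\]
\end{itemize}
In both cases, $\Gamma-0.9Q\ge0.55\delta-0.85\rho\bar b'-C\alpha\,\E[e;N\ge i]$. On $\{N\ge i\}$, \eqref{eq:cap} gives $e-0.9(1+e/k)\bar b\ge0.09e$. Adding the two contributions and removing the conditioning proves \eqref{eq:onestep}.

\emph{Step 2.} We construct $V$. For integers $\nu\in[n_1,(1+\alpha)K]$, Lemma~\ref{lem:binomial}(c) gives
\[
\nu(\pi_\nu-\pi_{\nu+1})=\frac{\nu pw_\nu}k\le\frac23(1+\alpha)\le1-\pi_\nu.
\]
So $\nu/(1-\pi_\nu)$ is nondecreasing in $\nu$, and it equals $(1+o(1))K$. There is thus a continuous nonincreasing function $\chi=(1+o(1))K$ on $\mathbb R$ with
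\[
\chi\Big(\theta-\frac{p\nu}2\Big)=\frac\nu{1-\pi_\nu}\qquad\text{for all these }\nu.
\]
Let $V(\xi)=\int_0^\xi\chi$. Put $z=\theta-pn'/2$ and $F=1-\pi_{n'}$. By \eqref{eq:mds}, $z\le Z_{n'}$, and we have $\phi(x')=x'+F(z-x')+F(Z_{n'}-z)$. The point $x'+F(z-x')$ lies between $x'$ and $z$. Since $\chi$ is monotone,
\[
V\big(x'+F(z-x')\big)-V(x')\ge F(z-x')\chi(z)=n'(z-x').
\]
Combining this with \eqref{eq:onestep} and $\phi(\E e')\ge\phi(x')$, we obtain
\[
V(x')-V(x)\le n'(x'-z)+0.86Ka'-K\big(0.54\delta+0.04v+0.5(Z_{n'}-z)\big).
\]
Since $x'=o(k)$ and $\theta=(1/2+o(1))k$,
\[
n'(x'-z)-n\Big(x'+\frac{pn}2-\theta\Big)=(n'-n)\Big(x'+\frac{p(n+n')}2-\theta\Big)\le0.51K\delta.
\]
Finally, $nx'+0.86Ka'\le n\,\E e'$. This proves \eqref{eq:bellman} with the additional term $cK\Sigma$ on the right, where $\Sigma=\delta+v+(Z_{n'}-z)\ge0$.

\emph{Step 3.} We show that $\Sigma\ge k^{-6}$ under the last hypothesis of the lemma. If $n<n_1$, then $\delta\ge p$. If $w_{n-1}\ge k^{-3}$, then $v\ge pk^{-4}-k^{-10}\ge k^{-6}$. In the remaining case, $n'=n$ and $\pi_{n-1}=\pi_n+pw_{n-1}/k\le1/3$. Hence $n-1\ge k$, and Lemma~\ref{lem:binomial}(b) gives $Z_{n-1}\le2k\pi_{n-1}\le Ck^{-5/2}\le p/4$. So $\theta\le Z_{n-1}+p(n-1)/2\le pn/2-p/4$, and $Z_n-z\ge p/4$.\hfill$\square$

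\section{Proof of Lemma~\ref{lem:lipschitz}}
\label{app:lipschitz}
By Lemma~\ref{lem:binomial}(a), we may apply \eqref{eq:onestep} with $n=n^*$, $e'=b'=\ell=b=0$ and $e=N\mathbf 1\{N<k\}$. This gives $H_n\ge H_{n'}+0.55\delta$, and hence $Z_n\ge Z_{n'}+0.55p(n'-n)$. The optimality of $n^*$ forces $n'=n$, that is, $n^*\ge n_1$.

So $\pi:=\pi_{n^*}\le C/\sqrt k$. Lemma~\ref{lem:binomial}(b) with $\ell=1$ gives $k\pi-H_{n^*}=\sum_{i\le k}\Phi_{n^*}(i)\le C\sqrt k\,\pi\le C$. Thus $k\pi\le Z_{n^*}+C$.

Let $u=\lceil5/p\rceil+1$. Then $\epsilon^{u-1}\le e^{-5}$, and $\Prob(N_u\ge2)\ge1/2$ by the bound on the median. If $i\le n$ and $pn\le2i$, then
\begin{align*}
\Phi_{n+u}(i+1)-\Phi_n(i)&\le\epsilon^u\,\Prob(N_n=i)-\Prob(N_u\ge2)\,\Prob(N_n=i-1)\\
&\le\big(2e^{-5}-\tfrac12\big)\Prob(N_n=i-1)\le0.
\end{align*}
Applying this $r$ times gives $\Phi_{n^*+ru}(k+r)\le\pi$. For messages of $k+r$ symbols and the length $n^*+ru$, the quantity $Z$ is therefore at most $(k+r)\pi/(1-\pi)\le Z_{n^*}+C$. Since $pu\le7$, the first claim follows.

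For the second claim, fix $\epsilon$ and let the implied constants depend on it. The de Moivre--Laplace estimates \cite[Chapter VII]{Feller} give, for $|pn-k|=o(k^{2/3})$,
\[
w_n=\Theta\big(\sqrt k\,e^{-(pn-k)^2/(2\epsilon k)}\big).
\]
With $w_{n_1}\le2/3$ and $pn_1>k-1$, this yields $2\theta\ge pn_1\ge k+\sqrt{\epsilon k\ln k}-O(\sqrt{k/\ln k})$. Conversely, take $pn=k+\sqrt{\epsilon k\ln k}+O(1)$, which is essentially the length proposed in \cite{YNSZ}. The corresponding tail estimate gives $\pi_n=O(1/\sqrt{k\ln k})$, so $Z_n=O(\sqrt{k/\ln k})$. This gives the matching upper bound on $\theta$.\hfill$\square$

\end{document}
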